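\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{amsfonts}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $C^{1,1}$ estimate]{A short proof of the $C^{1,1}$ estimate for degenerate complex Monge-Amp\`{e}re equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Chu's $C^{1,1}$ estimate for the complex Monge-Amp\`{e}re equation on compact almost Hermitian manifolds. The gradient and the real Hessian are bounded together, by one application of the maximum principle on the unit tangent bundle. For a suitable variation of the maximizing vector, the third order terms cancel, and none of them has to be estimated.
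\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\omega,J)$ be a closed connected almost Hermitian manifold of real dimension $2n$, with Riemannian metric $g$ and Levi-Civita connection $\nabla$. Given a smooth function $f>0$, we study solutions of
\begin{equation}\label{CMAE}
\begin{split}
(\omega+\ddbar\vp)^{n} = {} & f \omega^{n}, \\
\omega+\ddbar\vp > 0, \quad {} & \sup_{M}\vp = 0,
\end{split}
\end{equation}
where $\ddbar\vp=\frac{1}{2}(dJd\vp)^{(1,1)}$.

Up to a constant factor in $f$, this equation was solved by Yau \cite{Yau78} on K\"{a}hler manifolds, by Tosatti-Weinkove \cite{TW10} on Hermitian manifolds, and by Chu-Tosatti-Weinkove \cite{CTW16} in general. Following an idea of Pli\'{s} \cite{Plis14}, the last of these papers estimates the real Hessian of $\vp$ directly. The same method gives the $C^{1,1}$ regularity of geodesics in the space of K\"{a}hler metrics \cite{CTW17}.

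To let $f$ degenerate, one needs bounds which do not involve derivatives of $\log f$. B{\l}ocki \cite{Blocki12} obtained such bounds on K\"{a}hler manifolds of nonnegative bisectional curvature. The general result is due to Chu \cite[Theorem 1.1]{Chu}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Chu]\label{Main Theorem}
Every smooth solution $\vp$ of \eqref{CMAE} satisfies
\begin{equation*}
\sup_{M}|\vp|+\sup_{M}|\de\vp|_{g}+\sup_{M}|\nabla^{2}\vp|_{g} \leq C,
\end{equation*}
where $C$ depends only on $(M,\omega,J)$, $\sup_{M}f$, $\sup_{M}|\de(f^{\frac{1}{n}})|_{g}$ and a lower bound for $\nabla^{2}(f^{\frac{1}{n}})$.
\end{theorem}

We refer to \cite{Chu} for applications to degenerate and singular equations, pluricomplex Green's functions and Sasakian geometry.

The proof in \cite{Chu} first bounds the gradient. It then applies the maximum principle to a quantity containing $\log\lambda_{1}$, where $\lambda_{1}$ is the largest eigenvalue of $\nabla^{2}\vp$. This produces a negative term which is quadratic in the third derivatives of $\vp$. Controlling it takes a perturbation of $\lambda_{1}$, the second variation formula for eigenvalues, an auxiliary term in $|\omega+\ddbar\vp|_{g}^{2}$, a partial Hessian bound, a splitting of the indices and an analysis of two cases. The real Hessian estimates of \cite{CTW16,CTW17}, and those of \cite{CM21,CHZ23} for more general equations, also rest on dominating this term. The proof below needs none of these steps, and has no separate gradient estimate.

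\bigskip

We now outline the argument. There is a torsion-free connection $D$ for which $\ddbar\vp$ is exactly the $J$-invariant part of $D^{2}\vp$. We maximize the smooth function
\begin{equation*}
Q(x,\xi) = e^{\psi(x)}\left(D^{2}\vp(\xi,\xi)+d\vp(\xi)^{2}\right), \quad \psi=e^{-A\vp},
\end{equation*}
over all unit tangent vectors $\xi$. An upper bound for $Q$ controls the gradient as well as the Hessian.

At the maximum, we compare two variations. In the first, the point moves in the direction $\xi$ and a frame $\{E_{a}\}$ is deformed by complex linear maps $I+tP$. Here the equation enters through the arithmetic-geometric mean inequality. In the second, the point moves in the direction $E_{a}$ and $\xi$ is deformed with the velocity that $E_{a}$ had in the first variation. For any $P$, the two variations contain the same third and fourth order terms. We use the freedom in $P$ to cancel the terms quadratic in $d\psi$ which come from the weight $e^{\psi}$. A map of complex rank at most one does this.

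Several of the ideas have earlier sources. Writing $\det^{1/n}$ as an infimum of traces goes back, in this subject, to Gaveau \cite{Gaveau77}. Moving the direction of differentiation together with the point is the principle of Krylov's method of quasiderivatives \cite{Krylov89}; see \cite{ITW04,DS25} for analytic versions on domains. Holomorphic changes of variables were used for $C^{1,1}$ bounds by Bedford-Taylor \cite{BT76}, and complex linear ones recently by Gao-Ma-Yu-Zhang \cite{GMYZ26}. The closest relative of our choice of $P$ that we know is in the Pogorelov estimate of Hung-Liu-Trudinger \cite[Section 3]{HLT26} for nondegenerate equations in $\mathbb{C}^{n}$. There a segment is rescaled by a complex factor chosen to keep a penalty function stationary. The function $e^{-A\vp}$ is taken from \cite{CTW16,Chu}. The zero order estimate is not new, and we include its proof for completeness.

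\section{Basic results and notation}
We write $h=f^{\frac{1}{n}}$. Norms, inner products and traces are taken with respect to $g$, and all tangent vectors are real. A constant is called uniform if it depends only on the data listed in Theorem \ref{Main Theorem}. The letter $C$, and the constant implied by $O(\cdot)$, are always uniform.

Define a torsion-free connection by
\begin{equation*}
D_{X}Y = \nabla_{X}Y-\frac{1}{2}\big(J(\nabla_{X}J)Y+J(\nabla_{Y}J)X\big).
\end{equation*}
It need not preserve $g$ or $J$. The Hessian $D^{2}u$ of a function $u$ is symmetric, and
\begin{equation}\label{Two Hessians}
D^{2}u(X,X) = \nabla^{2}u(X,X)+du\big(J(\nabla_{X}J)X\big).
\end{equation}
Since $(Jdu)(Y)=-du(JY)$ and $\nabla_{X}J$ anticommutes with $J$, the right hand side equals $(\nabla_{X}(Jdu))(JX)$. Adding the same identity for $JX$, we get
\begin{equation*}
(dJdu)(X,JX) = D^{2}u(X,X)+D^{2}u(JX,JX).
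\end{equation*}
Hence the metric $\ti{g}=(\omega+\ddbar\vp)(\cdot,J\cdot)$ is given by
\begin{equation}\label{tilde g}
\ti{g}(X,X) = |X|^{2}+\frac{1}{2}\big(D^{2}\vp(X,X)+D^{2}\vp(JX,JX)\big).
\end{equation}
Equation \eqref{CMAE} says that the $2n$ eigenvalues of $\ti{g}$ with respect to $g$ are positive and have product $h^{2n}$. In particular,
\begin{equation}\label{Trace}
\tr D^{2}\vp = \tr\ti{g}-2n > -2n.
\end{equation}

Subscripts on a function denote covariant derivatives with respect to $D$, for example $\vp_{XYZ}=(D_{Z}D^{2}\vp)(X,Y)$. Because $D$ has no torsion, the Ricci identities show that
\begin{equation}\label{Commutation}
\begin{split}
& D^{3}\vp \text{ is symmetric up to } O(|d\vp|), \\
& D^{4}\vp \text{ is symmetric up to } O(|d\vp|+|D^{2}\vp|).
\end{split}
\end{equation}

The next estimate is \cite[Proposition 3.1]{CTW16}. Its proof is the argument of B{\l}ocki \cite{Blocki05} and Sz\'{e}kelyhidi \cite{Szekelyhidi18}.

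\begin{proposition}\label{Zero order estimate}
If $\vp$ is a smooth solution of \eqref{CMAE}, then $\sup_{M}|\vp|\leq C$.
\end{proposition}

\begin{proof}
We use the weak Harnack inequality \cite[Theorem 9.22]{GT}: if $L$ is uniformly elliptic with bounded coefficients on a Euclidean ball $B_{2r}$, and $u\geq0$ is a smooth function with $Lu\leq K$ there for a constant $K\geq0$, then
\begin{equation*}
\|u\|_{L^{p}(B_{r})} \leq c\Big(\inf_{B_{r}}u+K\Big),
\end{equation*}
where $p,c>0$ depend only on $L$ and $r$. By \eqref{Trace}, this applies to $L=\tr D^{2}$ and $u=-\vp$. Following chains of overlapping coordinate balls from a zero of $u$, we obtain $\int_{M}|\vp|^{p}\omega^{n}\leq C$ for a uniform $p>0$.

Choose coordinates $y\in\overline{B}_{1}\subset\mathbb{R}^{2n}$ centered at a minimum point of $\vp$, in which $g$ and $D$ are uniformly controlled. Write $\vp_{y}$, $\vp_{yy}$ for the Euclidean gradient and Hessian. For $\ve\in(0,1)$, set
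\begin{equation*}
\Gamma = \{y\in B_{1} ~|~ \vp\leq\inf\vp+\ve,~ |\vp_{y}|\leq3\ve,~ \vp_{yy}\geq-2\ve I\}.
\end{equation*}
If $|z|<\ve$, the function $\vp+\ve|y|^{2}-z\cdot y$ is larger on $\de B_{1}$ than at $0$. It therefore has an interior minimum point, which lies in $\Gamma$. So the image of $\Gamma$ under $y\mapsto\vp_{y}+2\ve y$ contains $B_{\ve}$.

Fix a uniform $\ve$ so small that $D^{2}\vp\geq-\frac{1}{2}g$ on $\Gamma$. There $\ti{g}\geq\frac{1}{2}g$, so the equation gives $\ti{g}\leq Cg$. Then $\tr D^{2}\vp\leq C$, and hence $|\vp_{yy}|\leq C$ on $\Gamma$. By the area formula, $\Gamma$ has measure at least $C^{-1}$. As $\vp\leq\inf\vp+\ve$ on $\Gamma$, the $L^{p}$ bound gives $\inf\vp\geq-C$.
\end{proof}

\section{First and second order estimates}
In this section, we bound the symmetric tensor
\begin{equation*}
W = D^{2}\vp+d\vp\otimes d\vp
\end{equation*}
from above.

\begin{proposition}\label{Main estimate}
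If $\vp$ is a smooth solution of \eqref{CMAE}, then $W\leq Cg$ on $M$.
\end{proposition}

An upper bound for $W$ controls both derivatives of $\vp$: at any point,
\begin{equation}\label{W controls}
W\leq\mu g \text{ and } \mu\geq1 \quad\Longrightarrow\quad |d\vp|^{2}+|D^{2}\vp| \leq C\mu.
\end{equation}
Indeed, \eqref{Trace} gives $|d\vp|^{2}=\tr W-\tr D^{2}\vp\leq2n(\mu+1)$. Also, the eigenvalues of $D^{2}\vp$ are at most $\mu$ and their sum exceeds $-2n$.

\subsection{Auxiliary function}
Put $\psi=e^{-A\vp}$, where $A\geq1$ will be fixed at the end. We write $C_{A}$ for uniform constants which may also depend on $A$; the constants $C$ and $O(\cdot)$ do not. By Proposition \ref{Zero order estimate}, we have $1\leq\psi\leq C_{A}$.

Let $e^{\psi}W(\xi,\xi)$ attain its maximum over the unit tangent bundle at $\xi\in T_{x_{0}}M$, and set $\mu=W(\xi,\xi)$. Then
\begin{equation}\label{Maximum}
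W(Y,Y) \leq \mu\, e^{\psi(x_{0})-\psi(x)}|Y|^{2} \quad \text{for all $x\in M$, $Y\in T_{x}M$}.
\end{equation}
It is enough to bound $\mu$ from above, so we may assume that
\begin{equation}\label{mu large}
\mu \geq 4\psi(x_{0}).
\end{equation}
From now on, functions and tensors without an argument are evaluated at $x_{0}$. By \eqref{W controls} and \eqref{Maximum},
\begin{equation}\label{Size}
|d\vp| \leq C\sqrt{\mu}, \quad |D^{2}\vp| \leq C\mu.
\end{equation}

Take an orthonormal basis $e_{1},\ldots,e_{n},Je_{1},\ldots,Je_{n}$ of $T_{x_{0}}M$ which diagonalizes $\ti{g}$, and define
\begin{equation*}
E_{i} = \left(\frac{h}{\ti{g}(e_{i},e_{i})}\right)^{\frac{1}{2}}e_{i}, \quad E_{n+i} = JE_{i} \quad \text{for $i=1,\ldots,n$}.
\end{equation*}
The vectors $E_{1},\ldots,E_{2n}$ are $g$-orthogonal, and the equation gives
\begin{equation}\label{Frame}
\ti{g}(E_{a},E_{b}) = h\delta_{ab}, \quad \prod_{a}|E_{a}| = 1.
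\end{equation}
On a function, the subscript $a$ stands for $E_{a}$. All sums run over $a=1,\ldots,2n$. Set
\begin{equation*}
\cF = \sum_{a}|E_{a}|^{2}, \quad \cG = \sum_{a}\vp_{a}^{2}.
\end{equation*}
By \eqref{tilde g} and \eqref{Frame}, we have $\sum_{a}\vp_{aa}=2nh-\cF$. Therefore
\begin{equation}\label{Barrier}
\sum_{a}\psi_{aa} = \psi\Big(A^{2}\cG-A\sum_{a}\vp_{aa}\Big) \geq \psi(A\cF+A^{2}\cG)-C_{A}.
\end{equation}

Next, define an endomorphism of $T_{x_{0}}M$ by
\begin{equation*}
PX = \frac{1}{2}\big(d\psi(X)\,\xi-d\psi(JX)\,J\xi\big).
\end{equation*}
It commutes with $J$, and $|P|\leq C_{A}\sqrt{\mu}$ by \eqref{Size}. Since $\xi$, $J\xi$ are orthonormal and $J$ permutes the $E_{a}$ up to sign,
\begin{equation}\label{Property of P}
2\langle PE_{a},\xi\rangle = \psi_{a}, \quad 2\sum_{a}|PE_{a}|^{2} = \sum_{a}\psi_{a}^{2} = A^{2}\psi^{2}\cG.
\end{equation}
The errors caused by curvature, $Dg$ and $DJ$ will be measured by
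\begin{equation}\label{Error}
\cE := \sum_{a}|E_{a}|\big(|E_{a}|+|PE_{a}|\big) \leq \cF+A\psi\sqrt{\cF\cG}.
\end{equation}

\subsection{Variation of the frame}
Let $\gamma(t)$ be the $D$-geodesic with $\gamma'(0)=\xi$. Let $\Pi_{t}$ be parallel transport along $\gamma$ for the connection $\nabla-\frac{1}{2}J\nabla J$, which preserves both $g$ and $J$. We put
\begin{equation*}
E_{a}(t) = \Pi_{t}(E_{a}+tPE_{a}), \quad \eta_{a} = D_{t}E_{a}(0), \quad \zeta_{a} = D_{t}^{2}E_{a}(0).
\end{equation*}
This connection differs from $D$ by a fixed smooth tensor. So for $X\in T_{x_{0}}M$, both $D_{t}(\Pi_{t}X)$ and $D_{t}^{2}(\Pi_{t}X)$ are $O(|X|)$ at $t=0$. It follows that
\begin{equation}\label{eta zeta}
\eta_{a} = PE_{a}+O(|E_{a}|), \quad \zeta_{a} = O(|E_{a}|+|PE_{a}|).
\end{equation}

\begin{lemma}\label{Frame lemma}
At $x_{0}$,
\begin{equation*}
\Big|\sum_{a}(\vp_{aa\xi}+2\vp_{a\eta_{a}})\Big| \leq C_{A}\sqrt{\mu}+2\cE
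\end{equation*}
and
\begin{equation*}
\sum_{a}(\vp_{aa\xi\xi}+4\vp_{a\eta_{a}\xi}+2\vp_{\eta_{a}\eta_{a}}) \geq -C_{A}\mu-C\mu\cE-A^{2}\psi^{2}\cG.
\end{equation*}
\end{lemma}

\begin{proof}
By the equation and \eqref{Frame}, the Gram matrix $\ti{g}(E_{a}(t),E_{b}(t))$ has determinant $h(\gamma(t))^{2n}\det(I+tP)^{2}$, where $\det$ is the real determinant. For small $t$, the arithmetic-geometric mean inequality bounds its trace from below by
\begin{equation*}
\rho(t) = 2n\,h(\gamma(t))\det(I+tP)^{\frac{1}{n}},
\end{equation*}
with equality at $t=0$. Since $E_{n+i}(t)=JE_{i}(t)$, we can compute the trace from \eqref{tilde g}. We find that
\begin{equation*}
\sum_{a}\Big(|E_{a}+tPE_{a}|^{2}+D^{2}\vp\big(E_{a}(t),E_{a}(t)\big)\Big)-\rho(t)
\end{equation*}
has a local minimum at $t=0$. Thus
\begin{align*}
\sum_{a}(\vp_{aa\xi}+2\vp_{a\eta_{a}}) & = \rho'(0)-2\sum_{a}\langle E_{a},PE_{a}\rangle, \\
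\sum_{a}(\vp_{aa\xi\xi}+4\vp_{a\eta_{a}\xi}+2\vp_{\eta_{a}\eta_{a}}) & \geq \rho''(0)-2\sum_{a}\vp_{a\zeta_{a}}-2\sum_{a}|PE_{a}|^{2}.
\end{align*}
The assumptions on $f$ and \eqref{Two Hessians} give $0<h\leq C$, $|h_{\xi}|\leq C$ and $h_{\xi\xi}\geq-C$. At $t=0$, the first two derivatives of $\det(I+tP)^{\frac{1}{n}}$ are $O(|P|)$ and $O(|P|^{2})$. Hence
\begin{equation*}
|\rho'(0)| \leq C(1+|P|) \leq C_{A}\sqrt{\mu}, \quad \rho''(0) \geq -C(1+|P|^{2}) \geq -C_{A}\mu.
\end{equation*}
Finally, $\sum_{a}|\vp_{a\zeta_{a}}|\leq C\mu\cE$ by \eqref{Size} and \eqref{eta zeta}, and the last sum is given by \eqref{Property of P}.
\end{proof}

\subsection{Variation of the vector}
We now exchange the roles of $\xi$ and $E_{a}$, keeping the same vectors $\eta_{a}$.

\begin{lemma}\label{Vector lemma}
There is a uniform constant $C_{0}>0$, independent of $A$, such that at $x_{0}$,
\begin{equation*}
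2\sum_{a}(\vp_{\xi a}+\vp_{\eta_{a}})^{2}+\mu\psi(A\cF+A^{2}\cG) \leq C_{A}\mu+C_{0}\mu\cE+A^{2}\psi^{2}\cG.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma_{a}(s)$ be the $D$-geodesic with $\sigma_{a}'(0)=E_{a}$, and let $\xi_{a}(s)$ be the $D$-parallel transport of $\xi+s\eta_{a}$ from $x_{0}$ to $\sigma_{a}(s)$. Then $D_{s}\xi_{a}(0)=\eta_{a}$ and $D_{s}^{2}\xi_{a}=0$. Consider the following functions of $s$:
\begin{equation*}
p_{a} = d\vp(\xi_{a}), \quad q_{a} = D^{2}\vp(\xi_{a},\xi_{a}), \quad m_{a} = |\xi_{a}|^{2}, \quad N_{a} = e^{\psi(x_{0})-\psi\circ\sigma_{a}}m_{a}.
\end{equation*}
By \eqref{Maximum}, we have $q_{a}+p_{a}^{2}\leq\mu N_{a}$, with equality at $s=0$. Taking all derivatives at $s=0$, we get
\begin{equation}\label{Second derivative test}
\sum_{a}\big(q_{a}''+2\vp_{\xi}\,p_{a}''+2(p_{a}')^{2}\big) \leq \mu\sum_{a}N_{a}''.
\end{equation}

On the left hand side,
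\begin{equation*}
p_{a}' = \vp_{\xi a}+\vp_{\eta_{a}}, \quad
p_{a}'' = \vp_{\xi aa}+2\vp_{\eta_{a}a}, \quad
q_{a}'' = \vp_{\xi\xi aa}+4\vp_{\xi\eta_{a}a}+2\vp_{\eta_{a}\eta_{a}}.
\end{equation*}
Up to the order of differentiation, $\sum_{a}p_{a}''$ and $\sum_{a}q_{a}''$ are the two sums in Lemma \ref{Frame lemma}. By \eqref{Commutation}, \eqref{Size} and \eqref{eta zeta}, changing the order costs $O(\sqrt{\mu}\,\cE)$ in the first sum and $O(\mu\cE)$ in the second. Since $|\vp_{\xi}|\leq C\sqrt{\mu}$, Lemma \ref{Frame lemma} gives
\begin{equation}\label{Left side}
\sum_{a}(q_{a}''+2\vp_{\xi}\,p_{a}'') \geq -C_{A}\mu-C\mu\cE-A^{2}\psi^{2}\cG.
\end{equation}

On the right hand side, \eqref{Property of P} and \eqref{eta zeta} give
\begin{align*}
m_{a}' & = 2\langle\xi,\eta_{a}\rangle+(D_{E_{a}}g)(\xi,\xi) = \psi_{a}+O(|E_{a}|), \\
m_{a}'' & = 2|\eta_{a}|^{2}+4(D_{E_{a}}g)(\xi,\eta_{a})+(D^{2}_{E_{a},E_{a}}g)(\xi,\xi) \\
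& = 2|PE_{a}|^{2}+O\big(|E_{a}|(|E_{a}|+|PE_{a}|)\big).
\end{align*}
As $m_{a}(0)=1$ and $|\psi_{a}|\leq2|PE_{a}|$, it follows that
\begin{align*}
\sum_{a}N_{a}'' & = \sum_{a}(m_{a}''-2\psi_{a}m_{a}'+\psi_{a}^{2}-\psi_{aa}) \\
& = \sum_{a}\big(2|PE_{a}|^{2}-\psi_{a}^{2}\big)-\sum_{a}\psi_{aa}+O(\cE).
\end{align*}
The first sum in the last line vanishes by \eqref{Property of P}; this is the reason for our choice of $P$. By \eqref{Barrier},
\begin{equation}\label{Right side}
\sum_{a}N_{a}'' \leq -\psi(A\cF+A^{2}\cG)+C_{A}+C\cE.
\end{equation}
Inserting \eqref{Left side} and \eqref{Right side} in \eqref{Second derivative test} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{Main estimate}}
By \eqref{Error}, $\psi\geq1$ and \eqref{mu large},
\begin{equation*}
C_{0}\cE \leq \Big(C_{0}+\frac{C_{0}^{2}}{2}\Big)\psi\cF+\frac{1}{2}A^{2}\psi\cG, \quad
A^{2}\psi^{2}\cG \leq \frac{1}{4}\mu A^{2}\psi\cG.
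\end{equation*}
We fix $A=C_{0}+\frac{1}{2}C_{0}^{2}+2$, so that every $C_{A}$ is now uniform. Lemma \ref{Vector lemma} then yields
\begin{equation}\label{Final}
\sum_{a}(\vp_{\xi a}+\vp_{\eta_{a}})^{2}+\mu(\cF+\cG) \leq C\mu.
\end{equation}
In particular $\cF\leq C$. Since $\prod_{a}|E_{a}|=1$, the orthogonal vectors $E_{a}$ satisfy $C^{-1}\leq|E_{a}|\leq C$. The bound $\cG\leq C$ now gives $|d\vp|\leq C$ at $x_{0}$. Hence $|P|$, $|\eta_{a}|$ and $|\vp_{\eta_{a}}|$ are uniformly bounded, and \eqref{Final} gives $\sum_{a}\vp_{\xi a}^{2}\leq C\mu$. Expanding $\xi$ in the basis $\{E_{a}\}$, we conclude that
\begin{equation*}
\mu = \vp_{\xi\xi}+\vp_{\xi}^{2} \leq C\sqrt{\mu}.
\end{equation*}
Thus $\mu\leq C$, and \eqref{Maximum} gives $W\leq Cg$ on $M$. \qed

\section{Proof of Theorem \ref{Main Theorem}}

\begin{proof}[Proof of Theorem \ref{Main Theorem}]
Proposition \ref{Zero order estimate} bounds $|\vp|$. Proposition \ref{Main estimate} and \eqref{W controls} bound $|d\vp|$ and $|D^{2}\vp|$. By \eqref{Two Hessians}, $|\nabla^{2}\vp|$ is bounded as well.
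\end{proof}

\begin{remark}
Section 3 applies to any smooth torsion-free connection $D$, with $\ti{g}$ defined by \eqref{tilde g}. Taking $D=\nabla-T$, for a symmetric $J$-invariant tensor $T$ with values in $TM$, covers the equations with linear gradient terms in \cite[Section 6]{Chu}. If $M$ has a boundary, then either $x_{0}\in\de M$ or the argument is unchanged. So we also recover \cite[Proposition 6.1]{Chu}, with a constant depending in addition on $T$, $\sup_{M}|\vp|$ and $\sup_{\de M}(|d\vp|+|\nabla^{2}\vp|)$.
\end{remark}

\end{document}
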